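\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Tree}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{remark}
\newtheorem{step}{Step}

\title{A short proof that groups quasi-isometric to trees are commable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carette proved that the non-elementary locally compact groups acting geometrically on locally finite trees form one commability class, of radius $4$ and diameter $6$. We give a short proof. All the upper bounds come from a single statement: each such group is within three homomorphisms of the automorphism group of every regular tree of large enough degree. This is proved by distributing the half-edges of a finite graph evenly along a path. The lower bounds are obtained from Carette's examples by a direct argument, without the deformation theory of trees.
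\end{abstract}

\maketitle

\section{Results}

A homomorphism of locally compact (l.c.) groups is \textbf{copci} if it is continuous and proper and its image is cocompact. In Cornulier's terminology \cite{Cor15}, a \textbf{commation} is a finite chain of copci homomorphisms, each pointing forwards or backwards. Groups joined by a commation are \textbf{commable}, and their \textbf{distance} is the least number of arrows needed. We record only the directions of the arrows, so that $G\nearrow\nwarrow G'$ stands for a chain $G\to L\leftarrow G'$.

Let $\Tree$ be the class of non-elementary l.c.\ groups acting geometrically on a locally finite tree; non-elementary means that the tree has at least three ends. All these groups are quasi-isometric, and Cornulier asked whether they are all commable \cite[Question 7.7]{Cor15}. Carette \cite{Car18} showed that they are, with sharp bounds on the distance. The aim of this note is to give simpler proofs of his two theorems.

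\begin{alphtheorem}[Carette]\label{thm:A}
For a suitable fixed $G_0\in\Tree$, the following commations exist whenever $G,G',U\in\Tree$ and $U$ is unimodular:
\begin{enumerate}
\item $G\nearrow\nwarrow\nearrow\nwarrow G_0$;
\item $G\nearrow\nwarrow\nearrow\nwarrow\nearrow U$;
\item $G\nearrow\nwarrow\nearrow\nwarrow\nearrow\nwarrow G'$.
\end{enumerate}
\end{alphtheorem}

\begin{alphtheorem}[Carette]\label{thm:B}
Given $G,U\in\Tree$ with $U$ unimodular, one can find $H_1,H_2\in\Tree$ such that the distances from $H_1$ to $G$, $U$ and $H_2$ are at least $4$, $5$ and $6$ respectively.
\end{alphtheorem}

\begin{corollary}
The members of $\Tree$ are pairwise commable, and $\Tree$ has radius $4$ and diameter $6$.
\end{corollary}

Besides elementary Bass--Serre theory \cite{Ser80} and Chebyshev's lower bound for the number of primes, we quote two earlier results, both of which are also used in \cite{Car18}.

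\begin{theorem}[Bass--Kulkarni \cite{BK90}]\label{thm:BK}
Every unimodular $U\in\Tree$ has a cocompact lattice which is free of finite rank at least $2$.
\end{theorem}

The lattice is found in the image of $U$ in the automorphism group of a tree. Being free, it lifts through the compact kernel.

\begin{theorem}[see {\cite[\S19.4]{Cor18}}]\label{thm:QI}
A compactly generated l.c.\ group lies in $\Tree$ if and only if it is quasi-isometric to the $3$-regular tree. In particular, a group commable to a member of $\Tree$ lies in $\Tree$.
\end{theorem}

Parts (1) and (3) of Theorem~\ref{thm:A} use neither result, and part (2) uses only the first.

\subsection{Comparison with Carette's proof}
Carette proves Theorem~\ref{thm:A} by three constructions on edge-indexed graphs, one for each part. We keep his ideas of splitting edges to create a spanning tree with trivial indices, and of passing to finite covers. His construction for part (1) uses non-unimodularity to find a special edge, splits edges in several different ways, and corrects the degree by slides. In effect it already reaches regular trees of all large degrees. Here one construction serves for all three parts, and the correction of the degree is replaced by a greedy packing argument. Our group $G_0$ is a variant of his.

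For Theorem~\ref{thm:B} we use Carette's examples. The exponents in Lemma~\ref{lem:transitive}, the recognition of a tree from its degrees, and the count of incoming and outgoing edges in Proposition~\ref{prop:smooth} are also his. His four-step analysis of cocompact subgroups is replaced by a maximum principle and a parity argument. Forester's deformation theorem \cite{For02} and the invariants derived from it are not needed. Instead we look directly at fixed subtrees, in the spirit of the rigidity proofs of Guirardel \cite{Gui03} and Levitt \cite{Lev05}.

Section~\ref{sec:outline} states the key results and deduces Theorem~\ref{thm:A} from them. After the preliminaries of Section~\ref{sec:prelim}, they are proved in Sections~\ref{sec:upper} and~\ref{sec:triangles}. Section~\ref{sec:lower} proves Theorem~\ref{thm:B}.

\section{Outline}\label{sec:outline}

All trees are locally finite, and $T_n$ is the $n$-regular tree. A \textbf{$G$-tree} is a tree with a geometric action of $G$.

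\subsection{Upper bounds}

\begin{theorem}\label{thm:regular}
For each $G\in\Tree$ and all sufficiently large $n$ there is a commation $G\nearrow\nwarrow\nearrow\Aut(T_n)$.
\end{theorem}

\begin{prop}\label{prop:G0}
Some $G_0\in\Tree$ acts geometrically on $T_{2^j+4}$ for every $j\geq0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For (1), apply Theorem~\ref{thm:regular} with $n=2^j+4$ large, and append $\Aut(T_n)\nwarrow G_0$. For (2), Theorem~\ref{thm:BK} and passage to finite index subgroups give free cocompact lattices $\Gamma<U$ of arbitrarily large rank $r$. Take $n=2r$ and append $\Aut(T_n)\nwarrow\Gamma\nearrow U$. For (3), apply Theorem~\ref{thm:regular} to $G$ and $G'$ with the same $n$.
\end{proof}

\subsection{Examples for the lower bounds}\label{sec:examples}
Let $p_0,p_1,p_2$ be distinct odd primes, with subscripts read modulo $3$, and put $C=\ZZ_2\times\ZZ_{p_0}\times\ZZ_{p_1}\times\ZZ_{p_2}$, where $\ZZ_p$ denotes the $p$-adic integers. Place a copy of $C$ on each vertex and edge of the oriented triangle $0\to1\to2\to0$. Embed the group of the edge $\ell\to\ell+1$ in the group of $\ell$ by multiplication by $p_\ell$, and in the group of $\ell+1$ by multiplication by $2$. Let $H=H(p_0,p_1,p_2)$ be the fundamental group of this graph of groups, topologized so that the vertex groups are open.

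The group $H$ acts geometrically on its oriented Bass--Serre tree $T=T(p_0,p_1,p_2)$. A vertex of \textbf{type} $\ell$, that is, lying above $\ell$, has $p_\ell$ \textbf{children} of type $\ell+1$ and two \textbf{parents} of type $\ell-1$.

\begin{prop}\label{prop:rigid}
Let $H\leftarrow K\to L$ be a commation, and let $Y$ be an $L$-tree without leaves. Then the degrees of $Y$ are at most $2+\max p_\ell$, and $L$ has an orientation-preserving geometric action on $T$.
\end{prop}

A positive integer is \textbf{$N$-smooth} if it has no prime factor greater than $N$. Call an odd prime \textbf{$N$-good} if it is neither $N$-smooth nor a sum of two $N$-smooth integers.

\begin{prop}\label{prop:smooth}
For each $N\geq2$ there are infinitely many $N$-good primes. If $p_0,p_1,p_2$ are $N$-good and $M$ has an orientation-preserving geometric action on $T$, then every $M$-tree has a vertex of degree greater than $N$.
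\end{prop}

\section{Preliminaries}\label{sec:prelim}

\subsection{Actions on trees}
An action on a tree $X$ is \textbf{geometric} (continuous, proper and cocompact) exactly when vertex stabilizers are compact and open and there are finitely many orbits of vertices. In that case $G\to\Aut(X)$ is copci. Copci homomorphisms can be composed, and if $K\to G$ is copci then every $G$-tree is a $K$-tree. A compact group acting continuously and without inversions has finite orbits, so it fixes a vertex.

Every $G\in\Tree$ has a $G$-tree without leaves, since deleting the leaves lowers the number of vertex orbits. Such a tree has no proper non-empty invariant subtree: the subtree would be cobounded, whereas any edge leaving it begins an infinite ray.

\subsection{Edge-indexed graphs}
The following notions come from \cite{Bas93,BK90}. An \textbf{edge-indexed graph} is a connected graph, possibly with loops and multiple edges, in which every half-edge carries a positive integer, its \textbf{index}. The \textbf{degree} of a vertex is the sum of the indices at that vertex. An edge is \textbf{trivial} if both its indices are $1$. A graph map $B\to A$ is a \textbf{covering} if, for every vertex $x$ of $B$ and every half-edge $h$ at its image, the indices of the half-edges at $x$ above $h$ add up to the index of $h$. Coverings preserve degrees and can be composed.

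A \textbf{universal cover} $\widetilde A\to A$ is a covering by a tree whose edges are all trivial. One is built sphere by sphere around a vertex. The same induction gives an isomorphism over $A$ between any two universal covers, matching any two prescribed vertices with the same image. Hence $\widetilde B\cong\widetilde A$ whenever $B$ covers $A$. Moreover the \textbf{deck group} of $A$, the closed subgroup of $\Aut(\widetilde A)$ commuting with the projection, is transitive on each fibre of vertices. It therefore acts geometrically when $A$ is finite.

The next lemma is the simplest case of the collapse move of \cite{MSW02}.

\begin{lemma}\label{lem:reattach}
Let $B,B'$ be finite edge-indexed graphs with spanning trees $F,F'$ made of trivial edges. Suppose that an index-preserving bijection matches the edges outside $F$ with the edges outside $F'$. Then some l.c.\ group acts geometrically on both $\widetilde B$ and $\widetilde{B'}$.
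\end{lemma}

\begin{proof}
Contracting $F$ in $B$, or $F'$ in $B'$, gives the same one-vertex graph $R$. Replace each vertex of $\widetilde R$ by a copy of $F$, attaching each half-edge above $h$ to the copy of the vertex of $F$ that carries $h$. The result is a universal cover of $B$. The deck group of $R$ acts on it by permuting the copies of $F$, with the same vertex stabilizers as before and finitely many orbits. The same holds for $B'$.
\end{proof}

\section{Regular trees and upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $X$ be a $G$-tree with the fewest orbits of edges, and let $\Delta$ be its maximal degree. We show that every $n\geq\Delta^2+2$ works.

\begin{step}
\emph{$X$ is the universal cover of a finite edge-indexed graph $A$ which contains a cycle, and in which each edge is trivial or has both indices at least $2$.}
\end{step}

No vertex of $X$ has exactly one neighbour in a given $G$-orbit. Otherwise the edges between the two orbits concerned would form disjoint finite stars (single edges if the orbits coincide), and contracting these would give a $G$-tree with fewer orbits of edges.

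Colour each vertex by its orbit together with its side in the bipartition of $X$. Neighbours have different colours, and a vertex of colour $u$ has a fixed number $a_{uv}\neq1$ of neighbours of colour $v$. So $X$ is the universal cover of the graph $A$ whose vertices are the colours, with an edge of indices $a_{uv},a_{vu}$ between $u$ and $v$ whenever these numbers are non-zero.

If $A$ contains a cycle we are done. If $A$ is a tree, we can choose positive integers $c_u$ with $c_ua_{uv}=c_va_{vu}$ along every edge. Take $c_u$ vertices above each $u$, give each of them $a_{uv}$ half-edges labelled $(u,v)$ for every $v$, and pair off the labels $(u,v)$ and $(v,u)$ to form trivial edges. A component of the result covers $A$, and contains a cycle since its degrees are at least $2$. Use it in place of $A$.

\medskip
Put $k=n-2$, and let $m$ be the sum of $\deg x-2$ over the vertices $x$ of $A$. All degrees are at least $2$ and $X$ is not a line, so $m\geq1$.

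\begin{step}
\emph{$A$ has a finite cover $B$ with a spanning tree $F$ of trivial edges, such that the indices outside $F$ add up to $km+2$ and more than $m\Delta$ of them equal $1$.}
\end{step}

Since $A$ contains a cycle, it has a connected $k$-sheeted cover in the topological sense. Lift the indices to this cover. Then split each edge with indices $a\geq b\geq2$ into parallel edges: $b-1$ trivial ones, and one with indices $a-b+1$ and $1$. The resulting graph $B$ covers $A$. Its trivial edges connect all its vertices, so they contain a spanning tree $F$. The indices outside $F$ add up to
\[
\sum_{x\in VB}\deg x-2(|VB|-1)=km+2.
\]
The two indices of any edge of $B$ have sum at most $\Delta$, so more than $km/\Delta\geq m\Delta$ edges lie outside $F$. Each of them has a half-edge of index $1$.

\begin{step}
\emph{The edges of $B$ outside $F$ can be reattached to a path of trivial edges with $m$ vertices so that every vertex has degree $n$.}
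\end{step}

We attach the half-edges one at a time. Call $n$ minus the current degree of a vertex its \emph{room}. At the start the total room is $mn-2(m-1)=km+2$. So at every moment the total room equals the sum of the indices still waiting. Attach the half-edges of index at least $2$ first. While we do so the total room exceeds $m\Delta$, so some vertex has room greater than $\Delta$ and can take the next half-edge. The half-edges of index $1$ then fill the remaining room exactly.

\medskip
The graph $B'$ obtained in Step 3 has universal cover $T_n$, while $\widetilde B\cong X$. By Lemma~\ref{lem:reattach}, some group $K$ acts geometrically on both trees. Thus
\[
G\to\Aut(X)\leftarrow K\to\Aut(T_n)
\]
is a commation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:G0}]
Let $G_0$ be the deck group of the graph with one vertex and two loops, of indices $1,2$ and $1,1$. In each loop choose a half-edge of index $1$. Following their lifts defines two maps $\pi$ and $\sigma$ on the vertices of the universal cover $T_5$. Both commute with $G_0$, the map $\pi$ is two-to-one, $\sigma$ is bijective, and the edges of $T_5$ are the pairs $\{y,\pi y\}$ and $\{y,\sigma y\}$.

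Replace every edge $\{y,\sigma y\}$ by $\{\pi^jy,\sigma y\}$. The new edge joins the same two components of the forest of $\pi$-edges as the old one, so the result is still a tree. All its vertices have degree $3+1+2^j$. The action of $G_0$ on the vertices has not changed, so it is geometric.
\end{proof}

\section{Rigidity of the triangles of groups}\label{sec:triangles}

We keep the notation of Section~\ref{sec:examples}.

\begin{lemma}\label{lem:transitive}
If $K\to H$ is copci, then for every vertex $v$ of $T$ the stabilizer $K_v$ is transitive on the children of $v$ and on the parents of $v$.
\end{lemma}

\begin{proof}
Replace $K$ by its image, which is closed. Fix $p\in\{2,p_0,p_1,p_2\}$. For a vertex or edge $x$ of $T$, let $P_x\cong\ZZ_p$ be the Sylow $p$-subgroup of $H_x\cong C$. Write $K\cap P_x=p^{k(x)}P_x$, where $0\leq k(x)\leq\infty$. For an edge $e$ at a vertex $v$, the group $P_e$ is $pP_v$ if $e$ has index $[H_v:H_e]=p$ at $v$, and is $P_v$ otherwise. Hence
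\begin{equation}\label{eq:k}
k(e)=\begin{cases}\max(k(v)-1,0)&\text{if }[H_v:H_e]=p,\\ k(v)&\text{otherwise.}\end{cases}
\end{equation}
In the first case $K_v$ acts on the $p$ edges of $H_ve$ through its image in $H_v/pH_v$. Since $K_v$ is the product of its Sylow subgroups, this action is transitive if $k(v)=0$ and trivial otherwise.

We claim that $k$ is identically $0$ or identically $\infty$. If it is finite somewhere, then by \eqref{eq:k} it is finite everywhere. Being constant on $K$-orbits, it then attains a maximum, at some vertex $v$. Suppose $k(v)>0$. Walk from $v$, always to a child if $p=2$ and always to a parent if $p$ is odd. We never leave a vertex by an edge of index $p$, and within three steps we enter a vertex by one. By \eqref{eq:k}, $k$ is constant until then, and then increases by $1$. This contradiction proves the claim.

Apply the claim to all four primes. In the finite oriented graph $K\backslash T$, all vertices of type $\ell$ have the same number $f_\ell\in\{1,p_\ell\}$ of outgoing edges, and all vertices have the same number $b\in\{1,2\}$ of incoming edges. If there are $n_\ell$ vertices of type $\ell$, counting edges gives $n_\ell f_\ell=n_{\ell+1}b$. Therefore $f_0f_1f_2=b^3$. The left side is odd, so $b=f_0=f_1=f_2=1$.
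\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Subdivide $Y$ so that there are no inversions. For a vertex $v$ of $T$, let $Y_v$ be the non-empty subtree of $Y$ fixed by the compact group $K_v$. These subtrees are disjoint. Indeed, if $y\in Y_v\cap Y_w$, then the compact group $K_y$ contains $K_v$ and $K_w$ and fixes a vertex of $T$. By Lemma~\ref{lem:transitive}, $K_v$ fixes only $v$ and $K_w$ fixes only $w$, so $v=w$.

Let $v$ have type $\ell$. For each neighbour $w$ of $v$, call the shortest path from $Y_v$ to $Y_w$ the \emph{bridge} to $w$. The group $K_v$ fixes $Y_v$ and permutes the bridges to the children transitively, so these all start at one vertex $v^+$. Their first edges form a $K_v$-orbit whose size divides $p_\ell$. The size is not $1$, because these edges lie outside $Y_v$, so it is $p_\ell$. In the same way the bridges to the parents start at one vertex $v^-$, and their first edges form an orbit of size $2$. The two orbits have different sizes, so all $p_\ell+2$ first edges are distinct.

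In $T$, replace each vertex $v$ by a copy of the possibly degenerate segment $[v^-,v^+]\subset Y_v$, and each edge from $v$ to a child $w$ by a copy of the bridge $[v^+,w^-]$. By the last paragraph, the natural map from this tree to $Y$ is locally injective, and hence injective. Its image is $K$-invariant, so it is an isomorphism. Thus $v^+$ has degree $p_\ell+1$ or $p_\ell+2$, and all other vertices of $Y$ have degree at most $3$. This proves the bound on degrees.

It remains to recover $T$ from $Y$. The $v^+$ are exactly the vertices of degree at least $4$. The degree of $v^+$ determines the type of $v$, since the $p_\ell$ are distinct and odd. For $v\neq w$, no vertex of degree at least $4$ lies strictly between $v^+$ and $w^+$ when $v,w$ are adjacent. The only other case in which this can happen is when $v,w$ are the two parents of a vertex, and then they have the same type. So $w$ is a child of $v$ if and only if the type of $w$ is that of $v$ plus $1$ and no vertex of degree at least $4$ lies strictly between $v^+$ and $w^+$. Hence the action of $L$ on the vertices $v^+$ defines an orientation-preserving action on $T$. It has compact open vertex stabilizers and finitely many orbits.
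\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
At most $(1+\log_2x)^N$ integers up to $x$ are $N$-smooth. So only $O((\log x)^{2N})$ primes up to $x$ fail to be $N$-good, whereas there are at least $cx/\log x$ primes up to $x$ for some constant $c>0$. This proves the first assertion.

For the second, suppose that $Z$ is an $M$-tree with degrees at most $N$, subdivided so that there are no inversions. The kernel of the action on $Z$ is compact and normal. Its fixed subtree in $T$ is thus non-empty and $M$-invariant, so this kernel acts trivially on $T$.

Let $e$ be an edge of $T$ at a vertex $v$. The compact group $M_v$ fixes a vertex $z$ of $Z$. Let $D_r\leq M_v$ be the subgroup acting trivially on the ball of radius $r$ about $z$. The $D_r$ are compact and decreasing, and their intersection lies in the open subgroup $M_e$. So $D_r\leq M_e$ for some $r$. Now $M_v/D_r$ embeds in the automorphism group of the rooted ball, whose order is a product of factorials of integers at most $N$. Therefore $[M_v:M_e]$ is $N$-smooth.

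Since the $p_\ell$ are $N$-good, it follows that $M_v$ has at least three orbits on the children of $v$. In the finite oriented graph $M\backslash T$, every vertex then has at least three outgoing edges and at most two incoming ones, which is impossible.
\end{proof}

\section{Sharpness of the upper bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Gamma<U$ be a free cocompact lattice, of rank $r$. Choose $N\geq\max(9,2r)$ which also bounds the degrees of some $G$-tree. Put $H_1=H(p_0,p_1,p_2)$ for three distinct $N$-good primes, and $H_2=H(3,5,7)$. All groups below lie in $\Tree$, by Theorem~\ref{thm:QI}. We first observe:
\begin{itemize}
\item[$(*)$] If $H_1\nwarrow\nearrow\nwarrow\nearrow M$, then every $M$-tree has a vertex of degree greater than $N$.
\end{itemize}
Indeed, write the commation as $H_1\leftarrow K\to L\leftarrow K'\to M$. By Proposition~\ref{prop:rigid}, $L$, and hence $K'$, has an orientation-preserving geometric action on $T(p_0,p_1,p_2)$. Every $M$-tree is a $K'$-tree, so Proposition~\ref{prop:smooth} applies.

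By composing arrows and inserting identities, a commation of length at most $d$ can be turned into an alternating one of length $d+1$ which begins with $\nwarrow$. We use this three times.

If $G$ were within distance $3$ of $H_1$, we would have $H_1\nwarrow\nearrow\nwarrow\nearrow G$. This contradicts $(*)$.

If $U$ were within distance $4$ of $H_1$, we would have $H_1\nwarrow\nearrow\nwarrow\nearrow M\nwarrow U$. Let $Y$ be an $M$-tree without leaves. The torsion-free discrete group $\Gamma$ acts freely and cocompactly on $Y$. Over the vertices of $\Gamma\backslash Y$, the non-negative numbers $\deg x-2$ add up to $2r-2$. So the degrees of $Y$ are at most $2r\leq N$, contradicting $(*)$.

If $H_2$ were within distance $5$ of $H_1$, we would have $H_1\nwarrow\nearrow\nwarrow\nearrow M\nwarrow\nearrow H_2$. By Proposition~\ref{prop:rigid} applied to $H_2$, an $M$-tree without leaves has degrees at most $9\leq N$. This again contradicts $(*)$.
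\end{proof}

\end{document}
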